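\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{Lambert series with a quadratic denominator and the $q$-Catalan constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J72; 33D15}

\begin{abstract}
We consider the series $\sum_{m\geq 1} z^m(Ap^m+B)/Q(p^m)$, where $p=1/q$ is an integer, $z,A,B$ are rational and $Q$ is a quadratic polynomial with rational coefficients. We prove that they are irrational, unless they telescope, whenever $z$ or a zero of $Q$ is a root of unity. In particular the $q$-analogue of Catalan's constant is irrational, and so is the $q$-dilogarithm at every nonzero rational point where it is finite. The proof uses Hankel determinants, whose denominators we obtain by splitting the poles along the rays of a star.
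\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of Lambert series has been studied since 1948, when Erd\H{o}s \cite{Erdos} proved that $\sum 1/(2^m-1)$ is irrational. Let $p$ be an integer with $|p|\geq 2$ and let $q=1/p$. For a linear denominator, that is, for the series
\[ \sum_{m=1}^\infty \frac{z^m}{p^m-x} \]
with rational $x$ and $z$, the question of irrationality is settled. The case $z=1$ is the $q$-logarithm, which was handled by B\'ezivin \cite{Bezivin} and Borwein \cite{Borwein}, and later with little $q$-Legendre polynomials by Van Assche \cite{WVA}. Zudilin \cite{Zud16} solved the general case. At the end of that paper he proposed the series with a quadratic denominator
\begin{equation} \label{Lp}
 \mathcal{L}_p(x,y,z)=\sum_{m=1}^\infty \frac{z^mp^m}{(p^m-x)(p^m-y)}
\end{equation}
for further study.

Two special cases of \eqref{Lp} have a history of their own. The first is the $q$-dilogarithm $L_2$, which goes with the $q$-logarithm $L_1$:
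\[ L_1(x)=\sum_{m=1}^\infty \frac{x}{p^m-x}, \qquad L_2(x)=\sum_{m=1}^\infty \frac{xp^m}{(p^m-x)^2}. \]
Duverney \cite{Duverney} showed that $L_2(1)$ is irrational, and this number is transcendental by Nesterenko's theorem on modular forms \cite{Nesterenko}. The triples $1,L_1(1),L_2(1)$ and $1,L_1(1),L_1(-1)$ are linearly independent over $\mathbb{Q}$, see \cite{BV,PVA,Tachiya,Zud06}. These results rely on the special choice of the points, and to our knowledge the irrationality of $L_2(x)$ for general rational $x$ has remained open. The series $\sum 1/(1+ap^m-bp^{2m})$ with $p,a,b>0$, whose denominator has real zeros of opposite sign, is the subject of a paper of Borwein and Zhou \cite{BZ}.

The second case comes from the $q$-analogue of Dirichlet's beta function,
\[ \beta_q(s)=\sum_{k=1}^\infty \frac{k^{s-1}q^k}{1+q^{2k}}. \]
The number $\beta_q(2)$ is the \textit{$q$-Catalan constant}, since $(1-q)^2\beta_q(2)$ tends to Catalan's constant as $q\to 1-$. For odd $s$ the function $\beta_q(s)$ is modular, but for even $s$ it is not. The best result we know is that of Jouhet and Mosaki \cite{JM}: at least one of the ten numbers $\beta_q(2),\beta_q(4),\ldots,\beta_q(20)$ is irrational. The irrationality of Catalan's constant itself was announced recently \cite{Catalan}, but this says nothing about a fixed $q$.

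In this paper we show that \eqref{Lp} is irrational, apart from telescoping cases, as soon as one of $x,y,z$ is a root of unity. We prove the stronger statement that three numbers are linearly independent (Theorem \ref{main}). It follows that $\beta_q(2)$ is irrational and that $1,L_1(x),L_2(x)$ are linearly independent for every admissible rational $x$.

The proof is by Hankel determinants. Their use for $q$-series goes back to B\'ezivin and was developed in \cite{KRVZ,Zud16,Zud17}, and cyclotomic factors of such determinants were exploited in \cite{KRVZ}. From Fauzan's proof that $\zeta(5)$ is irrational \cite{Fauzan} we take the idea of applying a linear functional to rational functions with simple poles, so that the unknown constant enters only through the poles. For the denominators there is a resemblance to the work of Leurs and Van Assche \cite{LVA} on multiple orthogonal polynomials on a $d$-star, which is the union of the intervals $[0,\omega^a]$, $0\leq a\leq d-1$, for a primitive $d$th root of unity $\omega$. They split a sum over the star into its rays and use the rotational symmetry, in the form
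\begin{equation} \label{star}
 \sum_{a=0}^{d-1}\int_0^{\omega^a} x^\nu\,dx=\begin{cases} d/(\nu+1), & \textup{if } d\mid \nu+1,\\ 0, & \textup{otherwise,}\end{cases}
\end{equation}
to discard all but one moment in every $d$. What is left is a finite difference on one ray. A star appears in our problem when the base $p$ is replaced by a variable $t$ and $t$ approaches $\omega$, see Figure \ref{fig:star}. The poles $t^j$ then collect at the endpoints of the star, and only poles on the same ray can produce a denominator.

\begin{figure}[ht]
\unitlength=0.5mm
\centering
\begin{picture}(100,90)(0,0)
\put(50,45){\qbezier(0,0)(12.5,0)(25,0)}
\put(50,45){\qbezier(0,0)(-6.25,10.8)(-12.5,21.65)}
\put(50,45){\qbezier(0,0)(-6.25,-10.8)(-12.5,-21.65)}
\put(36.5,68.4){\circle*{2.5}}\put(33,74.5){\circle*{2.5}}\put(28.6,82.1){\circle*{2.5}}
\put(35.4,19.7){\circle*{2.5}}\put(31.6,13.2){\circle*{2.5}}\put(26.9,4.9){\circle*{2.5}}
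\put(81.5,45){\circle*{2.5}}\put(89.7,45){\circle*{2.5}}
\put(52,48){$0$}
\put(78,51){$t^3,t^6$}
\put(40,76){$t,t^4,t^7$}
\put(39,9){$t^2,t^5,t^8$}
\end{picture}
\caption{The $3$-star and the poles $t,t^2,\ldots,t^8$ for $t=1.08\,e^{2\pi i/3}$.}
\label{fig:star}
\end{figure}

In Section \ref{secI} we state the theorem and construct the determinants. We give an explicit expression for their entries, find their denominators at the roots of unity and at the origin, and show that they are small and nonzero at $t=p$. In Section \ref{secII} we combine these estimates and work out the special cases. The series \eqref{Lp} in which none of the parameters is a root of unity are not covered.

\section{Hankel determinants for a quadratic denominator} \label{secI}

For a linear denominator one has the following result (see \cite[Thm.~1]{Zud16}).

\begin{theorem} \label{linear}
Let $p$ be an integer with $|p|\geq 2$, and let $\alpha$ and $z$ be nonzero rational numbers with $|z|<|p|$ and $\alpha\notin\{p,p^2,p^3,\ldots\}$. Then $\sum_{m\geq1} z^m/(p^m-\alpha)$ is irrational.
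\end{theorem}

Our aim is the following extension.

\begin{theorem} \label{main}
Let $p$ be an integer with $|p|\geq2$ and let $z$ be rational with $0<|z|<|p|$. Let $Q(x)=(x-\alpha_1)(x-\alpha_2)$ have rational coefficients, with
\begin{equation} \label{hyp}
 \alpha_1,\alpha_2\notin\{0,p,p^2,p^3,\ldots\},\qquad \alpha_1/\alpha_2\neq p^k \quad (k\in\mathbb{Z}\setminus\{0\}).
\end{equation}
If at least one of $z,\alpha_1,\alpha_2$ is a root of unity, then the numbers
\[ 1,\qquad \sum_{m=1}^\infty\frac{z^m}{Q(p^m)},\qquad \sum_{m=1}^\infty\frac{z^mp^m}{Q(p^m)} \]
are linearly independent over $\mathbb{Q}$.
\end{theorem}

Observe that $\alpha_1=\alpha_2$ is allowed, and that for $z=\pm1$ there is no condition on $Q$ other than \eqref{hyp}. The second condition in \eqref{hyp} cannot be omitted. If it fails, then $\alpha_1$ and $\alpha_2$ are rational, and a shift of the summation index shows that one combination of the two series telescopes. The other combinations are then covered by Theorem \ref{linear}.

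Suppose that Theorem \ref{main} is false. Then there are rational numbers $A,B$, not both zero, such that
\begin{equation} \label{xi}
 \xi=\sum_{m=1}^\infty z^mF(p^m)\in\mathbb{Q},\qquad \textup{where } F(x)=\frac{Ax+B}{Q(x)}.
\end{equation}
By Theorem \ref{linear} the polynomials $Ax+B$ and $Q$ have no common zero. We keep this assumption until the contradiction is reached in Section \ref{secII}. Implied constants may depend on $p$, $z$ and $F$, but on nothing else.

\subsection{Explicit expression}

For a rational function $g$ of $x$ we write
\[ \langle g\rangle=\sum_{\alpha}\Res_{x=\alpha}F(x)g(x), \]
where the sum is over the distinct zeros of $Q$. If $g$ has no pole at these zeros, then
\begin{equation} \label{bracket}
 \langle g\rangle=\begin{cases} c_1g(\alpha_1)+c_2g(\alpha_2), \quad c_1c_2\neq0, & \textup{if } \alpha_1\neq\alpha_2,\\
 c_1g(\alpha_1)+c_2\alpha_1g'(\alpha_1), \quad c_2\neq 0, & \textup{if } \alpha_1=\alpha_2,\end{cases}
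\end{equation}
with constants $c_1,c_2$. By the residue theorem $\langle 1/(y-x)\rangle=F(y)$ when $Q(y)\neq0$. Hence the numbers $w_\nu=\langle x^\nu\rangle$ are the coefficients in the expansion $F(y)=\sum_{\nu\geq0}w_\nu y^{-\nu-1}$ at infinity, and they are rational.

Let $t$ be an indeterminate and put $H_j(t)=\sum_{m=1}^j z^mF(t^m)$. We define a $\mathbb{Q}(t)$-linear functional $\Lambda_t$ by
\begin{equation} \label{Lambda}
 \Lambda_t(x^\nu)=\frac{zw_\nu}{t^{\nu+1}-z},\qquad \Lambda_t\Bigl(\frac1{t^j-x}\Bigr)=z^{-j}\bigl(\xi-H_j(t)\bigr),
\end{equation}
for $\nu\geq0$ and $j\geq1$. None of the denominators vanishes at $t=p$. We write $\Lambda_p$ for the $\mathbb{C}$-linear functional given by \eqref{Lambda} with $t=p$.

\begin{proposition} \label{atp}
For every $f$ in the span of the functions $x^\nu$ and $1/(p^j-x)$ one has
\[ \Lambda_p(f)=\sum_{m=1}^\infty (zq)^m\langle f(q^mx)\rangle. \]
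\end{proposition}

\begin{proof}
For $f=x^\nu$ the right hand side is the geometric series $w_\nu\sum_m (zq^{\nu+1})^m$. For $f=1/(p^j-x)$ we have $q^mf(q^mx)=1/(p^{j+m}-x)$, so the right hand side is $\sum_m z^mF(p^{j+m})$. Both agree with \eqref{Lambda}.
\end{proof}

For $n\geq1$ we put $\gamma=\lfloor\sqrt n\rfloor$ and $D(x)=\prod_{j=1}^n(t^j-x)$, and we consider the Hankel determinant
\begin{equation} \label{Delta}
 \Delta_n(t)=\det\left(\Lambda_t\Bigl(\frac{x^{\gamma+i+k}}{D(x)}\Bigr)\right)_{0\leq i,k\leq n-1}\in\mathbb{Q}(t).
\end{equation}
The factor $x^\gamma$ is only needed to show that $\Delta_n(p)\neq0$. The polynomial part of $x^{\gamma+i+k}/D(x)$ has coefficients $u_{i+k,\nu}\in\mathbb{Z}[t]$, because $D$ is monic up to sign. A partial fraction decomposition therefore writes the matrix in \eqref{Delta} as $U+V$, with
\begin{align}
 U_{i,k}&=\sum_{\nu=0}^{\gamma+i+k-n}u_{i+k,\nu}(t)\,\frac{zw_\nu}{t^{\nu+1}-z}, \label{U}\\
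 V_{i,k}&=\sum_{j=1}^n \frac{t^{j(\gamma+i+k)}}{D_j}\,z^{-j}\bigl(\xi-H_j(t)\bigr),\qquad D_j=\prod_{\substack{1\leq j'\leq n\\ j'\neq j}}(t^{j'}-t^j). \label{V}
\end{align}

\subsection{Denominators on a $d$-star}

Let $\omega$ be a primitive $d$th root of unity, let $\Phi_d$ be the $d$th cyclotomic polynomial and let $\varphi$ be Euler's function. The star enters in two ways.

First, as $t\to\omega$ the poles $t^j$ with $j\equiv a \bmod d$ merge at the endpoint $\omega^a$. Let $\kappa_a$ be the number of such $j$ in $\{1,\ldots,n\}$, and put
\begin{equation} \label{ed}
 e_d=\sum_{a=0}^{d-1}\Bigl\lfloor\frac{\kappa_a^2}{4}\Bigr\rfloor,\qquad \Omega_n(t)=\prod_{d=1}^n\Phi_d(t)^{e_d}.
\end{equation}

Second, for $z=1$ we see from \eqref{star} and \eqref{Lambda} that
\[ \Res_{t=\omega}\Lambda_t(x^\nu)=\frac{\omega w_\nu}{d}\sum_{a=0}^{d-1}\int_0^{\omega^a}x^\nu\,dx. \]
So the singular part of the moments is given by the integral over the star, and one factor $\Phi_d$ clears all the singular moments at once. The same saving is available for every root of unity among $z,\alpha_1,\alpha_2$. To record it, we define for a monic irreducible polynomial $T\in\mathbb{Q}[x]$
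\[ W_j[T]=\begin{cases} \prod_{m=1}^j\Phi_{rm}(t), & \textup{if } T=\Phi_r,\\[2pt] \prod_{m=1}^jT(t^m), & \textup{if $T$ is not cyclotomic,}\end{cases} \]
and we extend this to all monic $T$ by $W_j[T_1T_2]=W_j[T_1]W_j[T_2]$. Then
\begin{equation} \label{divides}
 T(t^m) \textup{ divides } W_j[T],\qquad 1\leq m\leq j.
\end{equation}
Indeed, the zeros of $\Phi_r(t^m)$ are simple, and the order $d$ of each of them satisfies $d=r\gcd(d,m)$. Finally we put
\[ M_n(t)=\Omega_n(t)\prod_{j=1}^nW_j[Q]\prod_{i=0}^{n-1}W_{\gamma+i}[x-z]. \]

\begin{theorem} \label{denom}
Let $N$ be a common denominator of $A,B,\xi,z,1/z$ and the coefficients of $Q$. Then $N^{5n^2}M_n(t)\Delta_n(t)\in\mathbb{Z}[t,t^{-1}]$.
\end{theorem}

\begin{proof}
We first show that $M_n\Delta_n\in\mathbb{Q}[t,t^{-1}]$. The determinant of $U+V$ is a signed sum of products of a minor of $U$ and the complementary minor of $V$. In \eqref{U} we have $\nu+1\leq\gamma+i$, so by \eqref{divides} row $i$ of $U$ becomes polynomial after multiplication by $W_{\gamma+i}[x-z]$. Hence the last product in $M_n$ clears the denominator of every minor of $U$.

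By \eqref{V} and the Cauchy--Binet formula, the minor of $V$ with rows $I$ and columns $K$ is
\[ \sum_{S}\det(t^{ji})_{j\in S,i\in I}\ \det(t^{jk})_{j\in S,k\in K}\ \prod_{j\in S}\frac{t^{j\gamma}z^{-j}(\xi-H_j)}{D_j}, \]
where $S$ runs over the subsets of $\{1,\ldots,n\}$ of size $|I|$. The denominator of $H_j$ divides $W_j[Q]$. Each of the two determinants is divisible in $\mathbb{Z}[t]$ by the Vandermonde determinant $\mathcal{V}_S$ of the points $t^j$, $j\in S$, and
\[ \prod_{j\in S}D_j=\pm\mathcal{V}_S^2R_S,\qquad R_S=\prod_{j\in S}\ \prod_{j'\notin S}(t^{j'}-t^j). \]
So it suffices to show that $R_S$ divides $\Omega_n$ in $\mathbb{Q}[t,t^{-1}]$. The nonzero zeros of $R_S$ are roots of unity of order $d<n$. At such a root the factor $t^{j'}-t^j$ has a simple zero if $j\equiv j'\bmod d$, that is, if the two poles are on the same ray, and otherwise it does not vanish. If $S$ contains $s_a$ of the $\kappa_a$ poles on ray $a$, then the multiplicity of $\Phi_d$ in $R_S$ is
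\[ \sum_{a=0}^{d-1}s_a(\kappa_a-s_a)\leq e_d, \]
as required.

It remains to consider the coefficients. For a prime $\ell$ let $\|\cdot\|$ be the largest $\ell$-adic absolute value of the coefficients of a polynomial. By Gauss's lemma this extends to a non-archimedean absolute value on $\mathbb{Q}(t)$. Monic polynomials have norm at least $1$, and $\|D_j\|=\|\Phi_d\|=1$. Put $L=|N|_\ell^{-1}\geq 1$. The recurrence for the $w_\nu$ that follows from $Q(y)F(y)=Ay+B$ gives $N^{\nu+1}w_\nu\in\mathbb{Z}$. Since $\nu\leq 2n-2$ in \eqref{U}, all entries of $U$ and $V$ have norm at most $L^{2n}$, so that $\|\Delta_n\|\leq L^{2n^2}$. Furthermore $\|W_j[T]\|\leq\|T\|^j\leq L^j$ for $T=Q$ and $T=x-z$, which gives $\|M_n\|\leq L^{3n^2}$. Hence $\|N^{5n^2}M_n\Delta_n\|\leq1$ for every prime $\ell$.
\end{proof}

A root of unity among $z,\alpha_1,\alpha_2$ has degree at most two, so its order $r$ is $1,2,3,4$ or $6$. We put
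\[ \rho_r=r\prod_{\ell\mid r}\frac{\ell}{\ell+1},\qquad \delta_r=\frac{\varphi(r)}{6}-\frac{\rho_r}{\pi^2}, \]
where the product is over primes. The values, with $\delta_r$ rounded down, are
\begin{equation} \label{table}
\begin{array}{c|ccccc}
 r & 1 & 2 & 3 & 4 & 6\\ \hline
 \rho_r & 1 & 4/3 & 9/4 & 8/3 & 3\\
 \delta_r & 0.0653 & 0.0315 & 0.1053 & 0.0631 & 0.0293
\end{array}
\end{equation}

\begin{proposition} \label{size}
If one of $z,\alpha_1,\alpha_2$ is a root of unity of order $r$, then as $n\to\infty$
\[ 0<|M_n(p)|\leq|p|^{(5/8-\delta_r+o(1))n^3}. \]
\end{proposition}

\begin{proof}
Write $y_+=\max(y,0)$. One has $\lfloor\kappa^2/4\rfloor=\sum_{h\geq0}(\kappa-2h-1)_+$. The $\kappa_a$ differ by at most one and add up to $n$, hence
\[ e_d=\sum_{h\geq0}\bigl(n-(2h+1)d\bigr)_+. \]
For fixed $h$, Lemma \ref{totient} below and partial summation give
\[ \sum_{d\geq1}\varphi(d)\bigl(n-(2h+1)d\bigr)_+\sim\frac{n^3}{\pi^2(2h+1)^2}, \]
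and the left hand side is always at most $n^3/(2h+1)^2$. Since $\sum_h(2h+1)^{-2}=\pi^2/8$, dominated convergence gives $\deg\Omega_n\sim n^3/8$.

Let $T$ be an irreducible factor of the cubic $(x-z)Q(x)$. Its contribution to $\deg M_n$ is asymptotic to $\sum_{j\leq n}\deg W_j[T]$, because $\gamma=o(n)$. This sum is asymptotic to $n^3(\deg T)/6$ if $T$ is not cyclotomic. If $T=\Phi_s$, then by Lemma \ref{totient} it is asymptotic to
\[ \frac{\rho_s}{\pi^2}\,n^3=\Bigl(\frac{\deg T}{6}-\delta_s\Bigr)n^3. \]
All $\delta_s$ in \eqref{table} are positive and $\Phi_r$ is one of the factors, so
\[ \deg M_n\leq\Bigl(\frac18+\frac36-\delta_r+o(1)\Bigr)n^3. \]

Finally, $M_n$ is a product of $\mathcal{O}(n^2\log n)$ polynomials $f$ of the form $\Phi_d(t)$ or $T(t^m)$. None of them vanishes at $p$, and each satisfies $|f(p)|=\mathcal{O}(|p|^{\deg f})$. For $\Phi_d$ this follows from $\Phi_d(p)=p^{\varphi(d)}\prod_{k\mid d}(1-q^k)^{\mu(d/k)}$, where $\mu$ is the M\"obius function. Multiplying these bounds gives the result.
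\end{proof}

The proof made use of the following standard estimate.

\begin{lemma} \label{totient}
For fixed $r\geq1$ one has $\sum_{m\leq y}\varphi(rm)\sim 3\rho_ry^2/\pi^2$ as $y\to\infty$.
\end{lemma}

\begin{proof}
We have $\varphi(rm)=\varphi(r)\,m\sum\mu(k)/k$, where $k$ runs over the divisors of $m$ which are coprime to $r$. Changing the order of summation shows that the sum is asymptotic to
\[ \varphi(r)\,\frac{y^2}{2}\sum_{\gcd(k,r)=1}\frac{\mu(k)}{k^2}=\frac{3y^2}{\pi^2}\,\varphi(r)\prod_{\ell\mid r}\bigl(1-\ell^{-2}\bigr)^{-1}=\frac{3\rho_ry^2}{\pi^2}. \qedhere \]
\end{proof}

\subsection{Behavior at the origin}

Theorem \ref{denom} leaves a power of $t$ in the denominator. We write $\ord$ for the order at $t=0$ and work in the field $\mathbb{C}((t))$.

\begin{theorem} \label{origin}
One has $\ord\Delta_n\geq-n^3/15-\mathcal{O}(n^2)$.
\end{theorem}

\begin{proof}
Let $a_m(f)$ be the coefficient of $1/(t^m-x)$ in the partial fraction decomposition of $f$, with $a_0(f)=0$. Put
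\[ \Xi=\xi+\sum_{k=0}^\infty z^{-k}\Bigl\langle\frac{1}{t^{-k}-x}\Bigr\rangle\in\mathbb{C}[[t]], \]
and for $m\geq0$
\[ \Lambda^{(m)}(f)=z^{-m}\Bigl(\Xi\,a_m(f)-\langle t^mf(t^mx)\rangle\Bigr). \]
If $Q(1)=0$, then the function inside a bracket may have a pole at $x=1$, and this pole is included when the residue is taken. We claim that
\begin{equation} \label{levels}
 \Lambda_t(f)=\sum_{m=0}^\infty\Lambda^{(m)}(f),
\end{equation}
with convergence in $\mathbb{C}((t))$. For $f=x^\nu$ the right hand side is
\[ -w_\nu\sum_{m\geq 0}\Bigl(\frac{t^{\nu+1}}{z}\Bigr)^m=\frac{zw_\nu}{t^{\nu+1}-z}. \]
For $f=1/(t^j-x)$ we have $t^mf(t^mx)=1/(t^{j-m}-x)$. The brackets with $m<j$ contribute $-z^{-j}H_j$, those with $m\geq j$ contribute $-z^{-j}(\Xi-\xi)$, and the remaining term is $z^{-j}\Xi$. This proves \eqref{levels}.

Let $G^{(m)}$ be the matrix with entries $\Lambda^{(m)}(x^{\gamma+i+k}/D)$. We need two properties of it. The first is that its rank is at most three. Indeed, if a polynomial $P$ is divisible by the cubic $(x-t^m)Q(t^{-m}x)$, then $f=x^\gamma P/D$ has $a_m(f)=0$ and $F(x)f(t^mx)$ is regular at $\alpha_1$ and $\alpha_2$, so that $\Lambda^{(m)}(f)=0$.

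The second property is
\begin{equation} \label{entry}
 \ord G^{(m)}_{i,k}\geq m(\gamma+1+i+k)-\theta(m),\qquad \theta(m)=\sum_{j=1}^n\min(j,m).
\end{equation}
For the term with $a_m$, which is present only for $1\leq m\leq n$, this follows from $\ord D_m=\theta(m)-m$. For the bracket we observe that $t^{-\theta(m)}D(t^mx)$ is a product of factors $1-t^\nu x$ and $t^\nu-x$ with $\nu\geq1$, and possibly one factor $1-x$. Since $\alpha_1\alpha_2\neq0$, the Laurent coefficients of its reciprocal at $x=\alpha_1$ and $x=\alpha_2$ are in $\mathbb{C}[[t]]$.

Now insert \eqref{levels} in each row of \eqref{Delta}. Then $\Delta_n$ is a convergent sum of determinants in which each row is taken from one of the matrices $G^{(m)}$. Such a determinant vanishes if some value of $m$ is used more than three times. For any other determinant, arrange the values used as $m_0\geq m_1\geq\cdots\geq m_{n-1}$. Then
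\begin{equation} \label{constraint}
 m_i\geq\Bigl\lfloor\frac{n-1-i}{3}\Bigr\rfloor\geq\frac{n-i}{3}-1.
\end{equation}
By \eqref{entry} and the rearrangement inequality, applied once to the row indices and once to the column indices, the order of this determinant is at least
\[ \sum_{i=0}^{n-1}\bigl(2im_i-\theta(m_i)\bigr). \]
Replacing an $m_i>n$ by $n$ does not increase this sum and preserves \eqref{constraint}. For $m_i\leq n$ we have $\theta(m_i)=nm_i-m_i(m_i-1)/2$, so that by \eqref{constraint}
\begin{align*}
 2im_i-\theta(m_i)&=\frac12(m_i+2i-n)^2-\frac12(n-2i)^2-\frac{m_i}2\\
 &\geq\frac1{18}(5i-2n)_+^2-\frac12(n-2i)^2-\mathcal{O}(n).
\end{align*}
Summing over $i$ gives $n^3/10-n^3/6-\mathcal{O}(n^2)=-n^3/15-\mathcal{O}(n^2)$.
\end{proof}

\subsection{Asymptotic behavior}

By Proposition \ref{atp}, the functional $\Lambda_p$ is supported on the nodes $\alpha_1q^m$ and $\alpha_2q^m$, $m\geq1$. We list these as $x_1,x_2,\ldots$ in order of non-increasing modulus. By \eqref{hyp} they are all distinct if $\alpha_1\neq\alpha_2$, and otherwise $x_{2m-1}=x_{2m}$ is a double node. At most two terms of the list have the same modulus, and
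\begin{equation} \label{nodes}
 |x_{\nu+2}|\leq|q|\,|x_\nu|,\qquad |x_\nu|=|q|^{\nu/2+\mathcal{O}(1)}.
\end{equation}
The ratios of the nodes have the form $q^k$ or $q^k(\alpha_1/\alpha_2)^{\pm1}$. Hence there is an $\eta<1$ such that $|x_\nu|<|x_{\nu'}|$ implies $|x_\nu|\leq\eta|x_{\nu'}|$. We call $n$ \textit{admissible} if $|x_{n+1}|<|x_n|$. Of any two consecutive integers at least one is admissible.

\begin{theorem} \label{small}
For all sufficiently large admissible $n$ one has
\[ 0<|\Delta_n(p)|\leq|p|^{-2n^3/3+\mathcal{O}(n^2)}. \]
\end{theorem}

\begin{proof}
For $t=p$ we have $D(x)=p^{n(n+1)/2}E(x)$ with $E(x)=\prod_{j=1}^n(1-q^jx)$. We change from the monomials to the basis $P_i(x)=\prod_{\nu=1}^i(1-x/x_\nu)$, $0\leq i\leq n-1$. This gives
\begin{equation} \label{change}
 \Delta_n(p)=p^{-n^2(n+1)/2}\,\det G\,\prod_{i=0}^{n-1}(x_1\cdots x_i)^2,\qquad G_{i,k}=\Lambda_p\Bigl(\frac{x^\gamma P_iP_k}{E}\Bigr).
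\end{equation}
By \eqref{nodes} the last product has modulus $|q|^{n^3/6+\mathcal{O}(n^2)}$. Since $\frac12+\frac16=\frac23$, it remains to show that $0<|\det G|\leq e^{\mathcal{O}(n^2)}$.

We start with some uniform bounds. By \eqref{hyp} no node is one of $p,p^2,\ldots$, so $E(u)$, $1/E(u)$ and $uE'(u)$ are $\mathcal{O}(1)$ at all nodes $u$. By \eqref{nodes}, $P_i(x_\nu)$ and $x_\nu P_i'(x_\nu)$ are $\mathcal{O}(1)$ for $\nu>i$. If $x_{i+1}\neq x_i$ or $i=0$, then also $1/P_i(x_{i+1})=\mathcal{O}(1)$. Indeed, the ratios $x_{i+1}/x_\nu$ with $\nu\leq i$ are then at a distance from $1$ which is bounded below, and they decrease geometrically in $i-\nu$.

Define $\sigma>0$ by $|zq|=|q|^\sigma$ and put $\varepsilon_i=|x_{i+1}|^{\gamma+\sigma}$. For a node $u=\alpha q^m$, with $\alpha$ a zero of $Q$, the weight $(zq)^m$ in Proposition \ref{atp} has modulus $|u/\alpha|^\sigma$. By \eqref{bracket}, the only nodes which contribute to $G_{i,k}$ are the $x_\nu$ with $\nu>\max(i,k)$, and such a node contributes $\mathcal{O}(\gamma|x_\nu|^{\gamma+\sigma})$. Therefore
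\[ G_{i,k}=\mathcal{O}\bigl(\gamma\min(\varepsilon_i,\varepsilon_k)\bigr). \]
The matrix $\widehat G$ with entries $G_{i,k}/\sqrt{\varepsilon_i\varepsilon_k}$ thus has entries $\mathcal{O}(\gamma)$. Since $\varepsilon_i\leq e^{\mathcal{O}(\gamma)}$, this proves the upper bound for $|\det G|$.

To see that $\det G\neq0$, we group the indices $i$ according to the value of $|x_{i+1}|$. Each group has one or two elements. Since $n$ is admissible, the last group is not cut off. If $i$ and $k$ are in different groups, then $\widehat G_{i,k}=\mathcal{O}(\gamma\eta^{\gamma/2})$. If they are in the same group, then the nodes of modulus less than $|x_{i+1}|$ contribute $\mathcal{O}(\gamma\eta^{\gamma})$ to $\widehat G_{i,k}$. Hence
\[ \widehat G=\mathcal{B}+\mathcal{E},\qquad \mathcal{E}_{i,k}=\mathcal{O}(\gamma\eta^{\gamma/2}), \]
where $\mathcal{B}$ is block diagonal and each block contains only the contribution of the nodes of its own modulus.

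Consider a group with first index $i$. For a node $u=\alpha q^m$ of this group put $\lambda_u=(zq)^mu^\gamma/(\varepsilon_iE(u))$, so that $\lambda_u$ and $1/\lambda_u$ are $\mathcal{O}(1)$. There are three cases.
\begin{enumerate}
\item There is one simple node $u=x_{i+1}$. The block is the number $c\lambda_uP_i(u)^2$, where $c$ is $c_1$ or $c_2$.
\item There are two distinct nodes $u=x_{i+1}$ and $v=x_{i+2}$. Since $P_{i+1}(u)=0$, the determinant of the block is $c_1c_2\lambda_u\lambda_vP_i(u)^2P_{i+1}(v)^2$.
\item There is a double node $u=x_{i+1}=x_{i+2}$. Since $P_{i+1}(u)=0$ and $uP_{i+1}'(u)=-P_i(u)$, the second diagonal entry is zero and the determinant is $-c_2^2\lambda_u^2P_i(u)^4$.
\end{enumerate}
In each case the determinant is bounded away from zero and the entries are $\mathcal{O}(\gamma)$. In the operator norm we therefore have $\|\mathcal{B}^{-1}\|=\mathcal{O}(\gamma)$ and
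\[ \|\mathcal{B}^{-1}\mathcal{E}\|=\mathcal{O}(n\gamma^2\eta^{\gamma/2}). \]
This tends to zero because $\gamma=\lfloor\sqrt n\rfloor$, so $\widehat G$ is invertible for large admissible $n$.
\end{proof}

\section{Linear independence} \label{secII}

\subsection{The general case}

We can now compare the size of $\Delta_n(p)$ with its denominator.

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{xi}, and let $r$ be the order of a root of unity among $z,\alpha_1,\alpha_2$. By Theorems \ref{denom} and \ref{origin} there are integers $k_n\geq 0$ with $k_n\leq n^3/15+\mathcal{O}(n^2)$ such that
\[ N^{5n^2}t^{k_n}M_n(t)\Delta_n(t)\in\mathbb{Z}[t]. \]
The value $I_n$ of this polynomial at $t=p$ is an integer. For large admissible $n$, Proposition \ref{size} and Theorem \ref{small} show that $I_n\neq0$ and that
\begin{equation} \label{final}
 \frac{\log|I_n|}{n^3\log|p|}\leq\frac1{15}+\frac58-\delta_r-\frac23+o(1)=\frac1{40}-\delta_r+o(1).
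\end{equation}
By \eqref{table} we have $\delta_r>0.029>1/40$. Hence $0<|I_n|<1$ for large admissible $n$, which is impossible.
\end{proof}

\subsection{The $q$-Catalan constant}

\begin{corollary} \label{catalan}
If $1/q$ is an integer other than $\pm1$, then $1$, $\beta_q(1)$ and $\beta_q(2)$ are linearly independent over $\mathbb{Q}$. In particular the $q$-Catalan constant $\beta_q(2)$ is irrational.
\end{corollary}

\begin{proof}
Expand $q^k/(1+q^{2k})=\sum_{m\geq1}(-1)^{m-1}q^{(2m-1)k}$ and sum over $k$ first. This gives
\[ \beta_q(1)=-p\sum_{m=1}^\infty\frac{(-1)^m}{p^{2m}-p},\qquad \beta_q(2)=-p\sum_{m=1}^\infty\frac{(-1)^mp^{2m}}{(p^{2m}-p)^2}. \]
Now apply Theorem \ref{main} with the base $p^2$, with $z=-1$ and $Q(x)=(x-p)^2$. The conditions \eqref{hyp} hold because $p$ is not a positive power of $p^2$.
\end{proof}

\subsection{$q$-Logarithms and $q$-dilogarithms}

\begin{corollary} \label{dilog}
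Let $p$ be an integer with $|p|\geq2$, and let $x,y$ be rational numbers outside $\{0,p,p^2,\ldots\}$. Each of the following triples is linearly independent over $\mathbb{Q}$:
\begin{enumerate}
\item $1$, $L_1(x)$, $L_2(x)$;
\item $1$, $L_1(x)$, $L_1(y)$, provided that $x/y\neq p^k$ for all $k\in\mathbb{Z}$;
\item $1$, $\sum_{m\geq1}z^m/(p^m-1)$, $\sum_{m\geq1}z^mp^m/(p^m-1)^2$, for rational $z$ with $0<|z|<|p|$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem \ref{main} take $z=1$ and $\alpha_1=\alpha_2=x$ for the first triple, $z=1$ and $(\alpha_1,\alpha_2)=(x,y)$ for the second, and $\alpha_1=\alpha_2=1$ for the third. In each case the two series span the same space over $\mathbb{Q}$ as the two series in the theorem.
\end{proof}

For example, the numbers
\[ \sum_{m=1}^\infty\frac{1}{(2^m-3)^2},\qquad \sum_{m=1}^\infty\frac{1}{(2^m+1)(2^m+3)},\qquad \sum_{m=1}^\infty\frac{(-1)^m}{4^m+2^m+3} \]
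are irrational.

The inequality \eqref{final} shows what the star contributes. Without the splitting into rays one would clear the whole Vandermonde determinant of the poles, whose cyclotomic part has degree asymptotic to $n^3/6$, against $n^3/8$ for $\Omega_n$. The constant $1/40$ would become $1/15$, which is larger than both $\delta_1$ and $\delta_2$, and the proof would fail for $z=\pm1$ and general $Q$. If none of $z,\alpha_1,\alpha_2$ is a root of unity, then the term $\delta_r$ is absent and our estimate misses by $1/40$. The irrationality of \eqref{Lp} for three arbitrary rational parameters therefore remains open.

\end{document}
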